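\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\title{Cooper pair condensate in the planar glass state of $^3$He-A in aerogel.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The dipole-locked orbital glass of $^3$He-A in a magnetic field is considered in a vortex-free London lattice model with a flexible texture and the Mermin--Ho coupling. Under an explicit condition on the parameters we prove that the superfluid density has a positive lower bound at all wave vectors, although the in-plane orientational order is destroyed. The condensed boson is the Cooper pair, and not the group of four atoms predicted for this state. When the disorder does not tilt the orbital vector, the condensate survives singular vortices in the harmonic approximation for the tilt.
\end{abstract}

Silica aerogel is a dilute network of thin strands pointing in random directions. In $^3$He-A each strand exerts a torque on the orbital vector $\hat l$, and the accumulated torques destroy the orientational order beyond the Larkin--Imry--Ma length $L_0$ \cite{LIM}. This glass was proposed by Volovik \cite{V96} and identified by NMR \cite{NMR}. Its planar form is observed in anisotropic aerogels \cite{Planar}. A texture of $\hat l$ carries vorticity \cite{MH}, so it is not obvious that the glass is superfluid. What is known is the following. (i) In \cite{V96} an area law for the loop function was taken to show that the isotropic glass is nonsuperfluid. In \cite{V19} this was replaced by a perimeter law, with the opposite conclusion. Both arguments are scaling estimates for a given texture. Whether the texture is rigid enough to support a flow was listed as an open problem in \cite{V08}. (ii) For $L_0$ larger than the dipole length $\xi_D$, it was predicted in \cite{V96} that a magnetic field produces a superfluid whose elementary boson contains four atoms. (iii) The rigorous theory of the Imry--Ma effect \cite{AW,DHP} concerns the loss of order. The usual proofs that order survives rely on reflection positivity \cite{FSS}, ferromagnetic couplings, the Nishimori identity \cite{GS} or a convex energy \cite{BL,CK}. The glass has none of these properties.

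Here we treat the state in (ii), allowing the texture to respond to the flow. We bound its superfluid density and its condensate fraction from below, and show that it has no in-plane nematic order. To our knowledge this is the first proof that a Larkin--Imry--Ma state of the A-phase can be superfluid. No assumption on the structure of the glass is needed. The main step is to integrate over part of the quenched disorder together with the thermal variables. The factor $1/Z$, which usually obstructs such an integration, is log-concave and does no harm. Related uses of convexity in the disorder, for spin glasses, are found in \cite{Convex}.

Let us begin with the order parameter. A field along $\hat z$ keeps the spin vector $\hat d$ in the transverse plane, and the dipole energy aligns it with the projection of $\hat l$ on this plane. Thus
$$\hat d=\hat m=(\cos\varphi,\sin\varphi,0)~,\qquad \hat l=c\,\hat m+u\,\hat z~,\qquad c=\sqrt{1-u^2}~,$$
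$$A_{\alpha i}=\Delta\, e^{i\Phi}\,\hat m_\alpha\,(u\,\hat m-c\,\hat z+i\,\hat z\times\hat m)_i~.\eqno(1)$$
The choice $\hat d=-\hat m$ is the same as $\Phi\to\Phi+\pi$. The superfluid velocity is $(\hbar/2m_3)(\nabla\Phi-u\nabla\varphi)$, where the second term carries the Mermin--Ho vorticity. From Eq.(1), for all $u$ and $\varphi$,
$$A_{12}-A_{21}=i\Delta\,e^{i\Phi}~.\eqno(2)$$
A change of $\varphi$ rotates the spin and orbital indices together and leaves this component untouched. Disorder in $\varphi$ therefore cannot average the pair amplitude to zero. The question is whether $\Phi$ stays ordered when it is coupled to the glass through $u\nabla\varphi$.

We take a periodic cubic lattice with $V=N^3$ sites, $N\ge3$. On a positively oriented bond $e=(x,y)$ put $\nabla\Phi_e=\Phi_y-\Phi_x$ and
$$B_e=\bar u_e\sin(\varphi_y-\varphi_x)~,\qquad \bar u_e=\tfrac12(u_x+u_y)~.$$
The London energy in the presence of a probing vector potential $a$ is
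$$H=\sum_e\Big[\frac\rho2(\nabla\Phi_e+a_e-B_e)^2-K\,\hat l_x\cdot\hat l_y-K_d\,\hat m_x\cdot\hat m_y\Big]+\sum_x\Big[U(u_x)-\hat l_x\cdot\eta_x\hat l_x\Big]~,\eqno(3)$$
with $\rho>0$ and $K,K_d\ge0$. The phase is a real variable defined up to a constant, so singular vortices and solitons of $\hat d$ are excluded. The angles $\varphi_x$ are unrestricted. The partition function $Z(a)$ is the integral of $e^{-\beta H}$ over $d\Phi\,du\,d\varphi$, with $\beta=1/T$. We write $\langle\cdot\rangle$ for the thermal average at $a=0$ and $\E$ for the disorder average. Scalar products and norms of lattice fields are the Euclidean ones.

The tilt ranges over $|u|<u_0\le1$, and the easy-plane energy $U$ is even, with
$$U''(u)\ge D/c^3~,\qquad D>0~.\eqno(4)$$
The dipole energy $g_Du^2$ satisfies this for $u_0<1$, with $D=2g_D(1-u_0^2)^{3/2}$. The energy $-Dc$ satisfies it on the whole sphere.

The aerogel is described by independent, identically distributed symmetric traceless tensors $\eta_x$. In terms of $h=(\frac12(\eta_{11}-\eta_{22}),\eta_{12})$, $g=(\eta_{13},\eta_{23})$ and $h_0=\eta_{33}$,
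$$\hat l\cdot\eta\,\hat l=h\cdot q+2uc\;g\cdot\hat m+\tfrac12h_0(3u^2-1)~,\qquad q=c^2(\cos2\varphi,\sin2\varphi)~.\eqno(5)$$
Here $h$ disorders the angle $\varphi$, while $g$ tilts $\hat l$ out of the plane. We assume that the operator norm of $\eta$ is at most $\varepsilon$, and that its density $p$ is continuously differentiable and invariant under rotations about $\hat z$. In particular $p$ is even in $g$. We also assume that, for some $s>0$,
$$p\,e^{|g|^2/2s^2}~\hbox{ is log-concave in }g~,\qquad I=\E\,(\partial\ln p/\partial h_2)^2<\infty~.\eqno(6)$$
The fully isotropic law $p\propto(1-{\rm tr}\,\eta^2/\varepsilon^2)_+^3$ is an example, with $s^2=\varepsilon^2/12$ and $I\propto\varepsilon^{-2}$. We also allow $g\equiv0$, written as $s=0$. Then $p$ is the density of $(h,h_0)$ and the integrals over $g$ below are omitted.

Let $a^T$ be the part of $a$ orthogonal to all gradients; it includes a uniform $a$. Let $G$ be the inverse of minus the lattice Laplacian on functions with zero sum. The main result is the following.

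\medskip
{\bf (A)} {\it Suppose that
$$D_*=D-12K-4\varepsilon-4s^2/T>0~,\qquad\hbox{and put}\qquad \frac1{\rho_*}=\frac1\rho+\frac3{D_*}~.\eqno(7)$$
Then for every $N$, every $a$, and every real site field $f$ with zero sum,}
$$\E\,\frac{Z(a)}{Z(0)}\le e^{-\beta\rho_*\|a^T\|^2/2}~,\qquad \E\,\langle e^{(f,\Phi)}\rangle\le e^{(f,Gf)/2\beta\rho_*}~.\eqno(8)$$

The proof uses Pr\'ekopa's theorem \cite{BL}: integration of a log-concave function over some of its variables leaves a log-concave function of the others. Fix $\omega=(\varphi,h,h_0)$ at all sites. Let $H(v)$ be the energy (3) with $\nabla\Phi+a$ replaced by an arbitrary bond field $v$, and let $Z_\eta$ be $Z(0)$ in the sample $\eta$. Define
$$W_\omega(v)=\int du\,dg\;\frac{\prod_xp(\eta_x)}{Z_\eta}\;e^{-\beta H(v)}~.\eqno(9)$$
The two averages in Eq.(8) are
$$\int d\omega\,d\Phi\;W_\omega(\nabla\Phi+a)\qquad\hbox{and}\qquad\int d\omega\,d\Phi\;W_\omega(\nabla\Phi)\,e^{(f,\Phi)}~,\eqno(10)$$
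and $\int d\omega\,d\Phi\,W_\omega(\nabla\Phi)=1$. We claim that
$$W_\omega(v)=e^{-\beta\rho_*\|v\|^2/2}\,\Lambda_\omega(v)~,\qquad \Lambda_\omega~\hbox{ even and log-concave.}\eqno(11)$$

The reflection $(v,u,g)\to(-v,-u,-g)$ preserves $H$, by Eq.(5). It also preserves $p$ and, after the substitution $(\Phi,u)\to(-\Phi,-u)$, the partition function $Z_\eta$. Hence $W_\omega$ is even. Since $H$ is linear in $\eta$, H\"older's inequality shows that $\ln Z_\eta$ is convex in $g$. So $1/Z_\eta$ is log-concave in $g$, however complicated the sum over textures may be.

Next let $H_1$ be the energy (3) without the superflow term, and consider
$$S(u,g)=\beta H_1+\sum_x|g_x|^2/2s^2$$
on the convex set where $|u_x|<u_0$ and $\|\eta_x\|\le\varepsilon$. We estimate its second derivative in a direction $(\delta u,\delta g)=(\xi,\gamma)$. The derivatives of $\hat l$ with respect to $u$ have lengths $|\hat l'|=1/c$ and $|\hat l''|=1/c^3$. The term $-K\hat l_x\cdot\hat l_y$ of the energy thus contributes at least
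$$-K\Big(\frac{\xi_x^2}{c_x^3}+\frac{\xi_y^2}{c_y^3}+\frac{2|\xi_x\xi_y|}{c_xc_y}\Big)\ge-2K\Big(\frac{\xi_x^2}{c_x^3}+\frac{\xi_y^2}{c_y^3}\Big)~,$$
and each site belongs to six bonds. The second derivative of $\hat l\cdot\eta\,\hat l$ is
$$2\xi^2(\hat l'\cdot\eta\,\hat l'+\hat l''\cdot\eta\,\hat l)+4\xi\,\frac{1-2u^2}{c}\,\gamma\cdot\hat m~,$$
whose modulus is at most $4\varepsilon\xi^2/c^3+4|\xi||\gamma|/c$. Using Eq.(4) and minimizing over $|\gamma_x|$, we obtain
$$S''\ge\sum_x\Big[\beta(D-12K-4\varepsilon)\frac{\xi_x^2}{c_x^3}-\frac{4\beta|\xi_x||\gamma_x|}{c_x}+\frac{|\gamma_x|^2}{s^2}\Big]\ge\beta D_*\|\xi\|^2~.\eqno(12)$$
Thus $S-\beta D_*\|u\|^2/2$ is convex.

Finally, at fixed $\varphi$ the field $B$ is linear in $u$. Since $B_e^2\le(u_x^2+u_y^2)/2$, we have $\|B\|^2\le3\|u\|^2$, and so
$$\rho\|v-B\|^2+D_*\|u\|^2\ge\rho\|v-B\|^2+\frac{D_*}3\|B\|^2\ge\rho_*\|v\|^2~.\eqno(13)$$
The difference $Q(v,u)$ between the first and last expressions is a nonnegative quadratic form, and is therefore convex. The integrand of $\Lambda_\omega$ is
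$$e^{-\beta Q/2}\cdot e^{-S+\beta D_*\|u\|^2/2}\cdot Z_\eta^{-1}\cdot\prod_xp(\eta_x)\,e^{|g_x|^2/2s^2}~.$$
Each factor is log-concave in $(v,u,g)$, so Pr\'ekopa's theorem gives Eq.(11).

By the same theorem,
$$J_\omega(a,\zeta)=\int d\Phi\;e^{-\beta\rho_*\|\nabla\Phi-\nabla\zeta\|^2/2}\,\Lambda_\omega(\nabla\Phi+a)$$
is log-concave in $a$ and the site field $\zeta$. It is also even, and hence $J_\omega(a,\zeta)\le J_\omega(0,0)$, where $\int d\omega\,J_\omega(0,0)=1$. In the first integral of Eq.(10) a shift of $\Phi$ replaces $a$ by $a^T$. The integral is then $e^{-\beta\rho_*\|a^T\|^2/2}\int d\omega\,J_\omega(a^T,0)$. Completing the square turns the second integral into $e^{(f,Gf)/2\beta\rho_*}\int d\omega\,J_\omega(0,Gf/\beta\rho_*)$. This proves (A).

The first inequality in Eq.(8) says that the texture cannot screen a superflow. For the free energy $F(a)=-T\ln Z(a)$, Jensen's inequality gives
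$$\E\,[F(a)-F(0)]\ge\tfrac12\rho_*\|a^T\|^2~.\eqno(14)$$
By Markov's inequality, an individual sample falls short of this bound by more than $\lambda T$ with probability at most $e^{-\lambda}$. Define $\rho_s(k)$ by $\E[F(a)-F(0)]\simeq\rho_s(k)\|a\|^2/2$ for a weak transverse wave $a$ with wave vector $k$, or for a uniform $a$ at $k=0$. The second derivative of $F$ in the direction $a$ equals $\rho\|a\|^2$ minus $\beta$ times a thermal variance. Therefore
$$\rho_*\le\rho_s(k)\le\rho\qquad\hbox{for all }k\hbox{ and }N~.\eqno(15)$$
In particular $\rho_s$ does not collapse at $k\ll1/L_0$, and no threshold current is needed.

The second inequality identifies the condensate. Expanding it to second order in $f\propto\delta_x-\delta_y$, one finds
$$\E\langle(\Phi_x-\Phi_y)^2\rangle\le2T\,[G(0)-G(x-y)]/\rho_*~.$$
Now use $\cos t\ge1-t^2/2$, $\sum_xG(x)=0$ and Eq.(2):
$$\E\Big\langle\Big|\frac1V\sum_x(A_{12}-A_{21})(x)\Big|^2\Big\rangle\ge\Delta^2\Big(1-\frac{T\,G(0)}{\rho_*}\Big)~,\eqno(16)$$
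where $G(0)\to0.2527\ldots$ as $N\to\infty$. The pair density matrix $\E\langle A^*_{\alpha i}(x)A_{\beta j}(y)\rangle$ has trace $2\Delta^2V$. The normalized uniform antisymmetric mode shows that its largest eigenvalue is at least the fraction
$$\tfrac14\,\big(1-TG(0)/\rho_*\big)\eqno(17)$$
of the trace. Whenever this is positive, the Cooper pairs themselves are condensed. The four-atom order parameter of \cite{V96} is then a secondary one.

The angles $\varphi$ entered the proof only as fixed parameters. All the lower bounds thus remain true if any bounded function of these angles is added to $H$, for example an elastic energy of $\hat m$ with unequal constants. They also remain true if $\rho$ is replaced on each bond by a bounded function of $\varphi$ which is not smaller than $\rho$.

We must still check that the superfluid described by Eq.(3) is a glass. The result is of the Aizenman--Wehr type \cite{AW,DHP}. We give a proof because the model, with its unbounded phase, is outside the setting of those papers. It combines their spin-wave estimate with the inequality of Schwartz and Soffer \cite{SS}, and is not meant to give the best exponent. Put $\Gamma=K+K_d+\rho$ and $L_0=I\,\Gamma^2$. This is the Imry--Ma length in lattice units.

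\medskip
{\bf (B)} {\it Let $T>0$, and add the term $-b\sum_xq_{x,1}$ to $H$, with $0<b\le\Gamma$. The induced nematic order $\mu=\E\langle q_{x,1}\rangle$ obeys
$$\mu\le9\,(L_0^2\,b/\Gamma)^{1/7}\eqno(18)$$
for every $N$. At $b=0$, the average $\bar q=V^{-1}\sum_xq_x$ satisfies $\E\langle|\bar q|^2\rangle\to0$ as $N\to\infty$.}
\medskip

Let $\Psi=T\,\E\ln Z$, as a function of a general field $b_x\in\mathbb{R}^2$ coupled to $q_x$. Let $\chi_{xy}=\partial^2\Psi/\partial b_{x,2}\partial b_{y,2}$ at the uniform field $(b,0)$. Replace $\varphi_x$ by $\varphi_x-t\theta_x$ in the bond terms of $H$ only. A change of variables transfers this rotation to the site terms. There it leaves the law of $\eta$ unchanged and turns the field into $b(\cos2t\theta_x,-\sin2t\theta_x)$. Differentiating both forms of $\Psi$ twice at $t=0$, and dropping a nonnegative thermal variance, we get
$$4b^2(\theta,\chi\theta)-4b\mu\|\theta\|^2\ge-\sum_e(\nabla\theta_e)^2\,\E\langle\tau_e\rangle~,$$
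$$\tau_e=(Kc_xc_y+K_d)\cos\nabla\varphi_e+\rho\,\bar u_e^2\cos^2\nabla\varphi_e+\rho\,(\nabla\Phi_e-B_e)B_e~.$$
At fixed texture the mean of $\nabla\Phi$ is $B-B^T$. The last term, summed over bonds, then has mean $-\rho\|B^T\|^2\le0$. All bonds are equivalent after the disorder average, so $\E\langle\tau_e\rangle\le\Gamma$. In Fourier components,
$$\chi(k)\ge\frac\mu b-\frac{\Gamma|k|^2}{4b^2}~.\eqno(19)$$

On the other hand, integration by parts gives $\chi_{xy}=\E[\langle q_{x,2}\rangle\sigma_y]$, where $\sigma_y=-\partial\ln p(\eta_y)/\partial h_{y,2}$. The $\sigma_y$ are independent, with zero mean and variance $I$. Since $|q|\le1$, Bessel's inequality gives
$$V^{-1}\sum_k\chi(k)^2=\sum_y\chi_{xy}^2\le I~.\eqno(20)$$
We may assume $\mu>0$. Put $\kappa^2=2b\mu/3\Gamma<1$. At least the fraction $(\kappa/2\pi)^3$ of the wave vectors have all $|k_i|\le\kappa$, and for these $\chi(k)\ge\mu/2b$ by Eq.(19). Eq.(20) then yields $\mu^7\le54(2\pi)^6I^2\Gamma^3b$, which implies Eq.(18).

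For the last assertion let $\bar\mu$ be the right side of Eq.(18). Let $Y=\ln\langle e^{\beta bV\bar q_1}\rangle$, with the average taken in zero field. Convexity of $\Psi$ gives $\E Y\le\beta bV\bar\mu$. Changing one $\eta_x$ changes $Y$ by at most $4\beta\varepsilon$, so the Efron--Stein inequality bounds its variance by $8\beta^2\varepsilon^2V$. For $\delta>0$, the thermal probability of $\bar q_1>\bar\mu+2\delta$ is therefore at most $e^{-\beta bV\delta}$, except in samples of total probability at most $8\varepsilon^2/b^2\delta^2V$. By rotational invariance the same holds for $-\bar q_1$ and $\pm\bar q_2$. Letting $N\to\infty$, and then $b,\delta\to0$, proves (B).

The two results hold together in an open range of parameters. Take for example the isotropic disorder given after Eq.(6), with $K=\rho=\varepsilon=1$, $D=20$, $T=1/2$ and any $K_d$. Then $\rho_s\ge10/19$, and in a large sample the condensate fraction exceeds $0.18$, while the in-plane nematic order vanishes.

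So far singular vortices were excluded. They can be included when $g\equiv0$ and the tilt is harmonic. Expand $H_1$ to second order in $u$, as $H_1|_{u=0}+\frac12(u,Mu)$, and let $u$ range over the real line. The estimate (12) gives $M\ge D_*$, where now $s=0$. Let $\Phi$ be an angle, replace $\nabla\Phi_e$ by $\nabla\Phi_e-2\pi n_e$, and sum over all integers $n_e$. This is the Villain form of the superflow energy, and it contains all vortex loops.

\medskip
{\bf (C)} {\it In this model, if $D_*>0$, then in every sample and at every $T>0$ the correlation $\langle\cos(\Phi_x-\Phi_y)\rangle$ is at least that of the pure Villain model with stiffness $\rho_*$, on the same lattice and at the same temperature.}
\medskip

Indeed, at fixed $\varphi$ the integral over $u$ gives the field $v=\nabla\Phi-2\pi n$ a weight proportional to $e^{-\beta(v,\Sigma v)/2}$, where $\Sigma\ge\rho_*$ by Eq.(13). Let $\mathcal L$ be the lattice of divergence-free integer currents, and let $j_0$ be the unit current along a path joining $x$ and $y$. Poisson summation over $n$ and integration over $\Phi$ give the correlation at fixed $\varphi$ as
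$$\sum_{j\in\mathcal L+j_0}e^{-(j,\Sigma^{-1}j)/2\beta}\Big/\sum_{j\in\mathcal L}e^{-(j,\Sigma^{-1}j)/2\beta}~.\eqno(21)$$
Regev and Stephens-Davidowitz \cite{RS} proved that, for any lattice and any shift, this ratio is nondecreasing in the positive definite matrix $\Sigma$. (Lattices of lower rank follow by sending the extra basis vectors to infinity. Their inequalities were applied to the Villain model in \cite{AHPS}.) Replacing $\Sigma$ by $\rho_*$ and averaging over $\varphi$ proves (C). The three-dimensional Villain model has long-range order at small $T/\rho_*$ \cite{FS}. The amplitude (2) is thus ordered at all low temperatures, whatever the state of the angles $\varphi$.

Let us now discuss the meaning and the limits of the condition (7). The requirement $D>12K$ says that the lattice spacing is of order $\xi_D$ or larger, which is the scale on which Eq.(1) applies. At such a spacing the requirement $\varepsilon\lesssim D$ corresponds to the locking condition $L_0\gtrsim\xi_D$ of \cite{V96}. The term $4s^2/T$ is a limitation of the method. It requires the thermal fluctuations of the tilt to exceed those forced by the disorder, which is not the case in silica aerogel at millikelvin temperatures. For $s=0$ the restriction disappears, but for $s>0$ we have no proof at $T\to0$. We have also not treated vortices together with tilting disorder, nor the gradient terms which couple the superflow to ${\rm curl}\,\hat l$. Statement (B) excludes nematic order in the plane and says nothing about the average of the vector $\hat l$ itself. The isotropic glass in zero field remains open, because there $\hat l$ covers the whole sphere and the tilt is not confined.

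The easy plane need not come from the dipole energy. With $K_d=0$, Eq.(3) is also a model of the orbital glass in stretched aerogel \cite{Planar}, and the bound (15) applies there as well. For the dipole-locked glass, Eq.(16) suggests an experimental test. A pair condensate has the usual circulation quantum $\pi\hbar/m_3$, while a condensate of four atoms would have half of it. Persistent currents in an aerogel with $L_0>\xi_D$ would distinguish the two.

\end{document}
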